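\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\upO}{\mathrm O}
\newcommand{\upU}{\mathrm U}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Uniformly bounded representations of low rank]{Uniformly bounded representations of classical groups: Theta lifts and the classification in low rank}
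\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the uniformly bounded Hilbert space representations of low rank, in the sense of Howe, of symplectic, orthogonal and unitary groups over local fields of characteristic zero. The main result is that theta lifting is an equivalence between uniformly bounded representations of the smaller member of a dual pair and, up to twisting by characters, uniformly bounded representations of the larger member of a fixed low rank and type. No admissibility is assumed. As an application, we find the exact strip of uniform boundedness for the degenerate principal series on the isotropic cones of $\upO(p,q)$, $\upU(p,q)$, $\Sp(p,q)$ and $\upO^*(2n)$.
\end{abstract}

\maketitle

\section*{Introduction}

A representation $\pi$ of a group on a Hilbert space is called \emph{uniformly bounded} if $|\pi|=\sup_g\|\pi(g)\|$ is finite. For amenable groups every such representation is similar to a unitary one, but semisimple groups have many others. They were the tool with which Kunze and Stein \cite{KS60} proved their convolution theorem, and more recently they were used to construct proper affine actions of the Kazhdan groups $\Sp(n,1)$ on Hilbert space \cite{Nis20}. The basic problem is to decide which irreducible representations of a reductive group can be realized in this way. In real rank one the answer comes from the work of Cowling \cite{Cow82,Cow83}, see also \cite{ACD04}. In higher rank the classical constructions continue certain principal series of complex groups analytically \cite{KS61,KS73,Ste67}. They produce examples, but no classification.

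For unitary representations of classical groups there is one part of the dual whose structure is completely understood. Howe \cite{How82} attached a rank to each representation, and Li \cite{Li89a,Li89b} showed that the representations of non-maximal rank are theta lifts of unitary representations of smaller classical groups. In this paper we solve the corresponding problem for uniformly bounded representations. The difficulty is that the unitary lift is defined by an invariant Hermitian form. A uniformly bounded representation usually has no such form, and when it has one, the form may be indefinite.

\subsection*{Statement of the results}

Let $F$ be a local field of characteristic zero, and let $D$ be $F$, a quadratic extension of $F$ or a quaternion division algebra over $F$. Let $G$ be the isometry group of a non-degenerate $\varepsilon$-Hermitian space $V$ over $D$ of Witt index $r\geq1$. We write $\wt G$ for the metaplectic double cover if $V$ is symplectic and $F\neq\CC$, and put $\wt G=G$ otherwise. A non-degenerate $(-\varepsilon)$-Hermitian space $V'$ of dimension $m$ gives groups $G'$ and $\wt G'$ in the same way, and $\wt G\times\wt G'$ has a Weil representation $\omega$. We call a representation of $\wt G'$ \emph{matching} if the kernel of $\wt G'\to G'$ acts on it by the same scalars as on $\omega$.

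The stabilizer of a maximal isotropic subspace $L\subseteq V$ has an abelian normal subgroup $Z_L$ whose characters are the $(-\varepsilon)$-Hermitian forms on $L$. A uniformly bounded representation of $\wt G$ therefore has a spectral measure on the space of these forms. The representation has \emph{rank at most $m$} if this measure is concentrated on the forms of rank at most $m$. It is \emph{of type $V'$} if the measure is concentrated on the forms whose quotient by the radical is isometric to $V'$.

\begin{thmalph}[see Theorem~\ref{thm:lift}]\label{thm:A}
Assume $r\geq m$, and $r>m$ if $V'$ is symplectic. To every matching uniformly bounded representation $\sigma$ of $\wt G'$ one can attach functorially a uniformly bounded representation $\Theta(\sigma)$ of $\wt G$ of type $V'$, with
$$ |\Theta(\sigma)|\leq|\sigma|^{r+1}. $$
If $\sigma$ is irreducible and admissible, then so is $\Theta(\sigma)$, and it corresponds to the contragredient of $\sigma$ under Howe duality.
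\end{thmalph}

The idea is easiest to see for $G=\Sp(2r,\RR)$. Here $\omega$ acts on functions of $r$ vectors $x_1,\ldots,x_r\in V'$, and the orthogonal group $G'$ acts linearly. The natural candidate for $\Theta(\sigma)$ consists of the functions with $\Phi(g'x)=\sigma(g')\Phi(x)$ that are square integrable over a fundamental domain for $G'$. Changing the fundamental domain changes the norm by a factor of at most $|\sigma|$, so the Siegel parabolic subgroup acts boundedly. What has to be estimated is the Fourier transform, which does not respect any fundamental domain. We write it as a product of $r$ partial Fourier transforms, one for each vector. Each of them leaves $r-1$ vectors alone, and $G'$ already acts properly on generic $(r-1)$-tuples. So at each step there is a fundamental domain that does not involve the variable being transformed, and the ordinary Plancherel theorem applies. Altogether the fundamental domain is changed $r+1$ times.

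Our second result says that this construction is exhaustive. We call an integer $m\geq0$ \emph{low} if
\begin{equation}\label{eq:low}\tag{L}
\begin{cases}
r\geq m+2&\text{for $V$ orthogonal,}\\
r\geq m+1\text{ and }\dim V\geq 2m+3&\text{for $V$ quaternionic skew-Hermitian,}\\
r\geq m+1&\text{in all other cases.}
\end{cases}
\end{equation}
Ranks for orthogonal groups are even, so every non-maximal rank is low, except for the rank $m$ on a split quaternionic skew-Hermitian space of dimension $2m+2$. Let $G^+\subseteq G$ be the subgroup generated by the unipotent elements. Under \eqref{eq:low} the quotient $A=G/G^+$ is a compact abelian group (see Table~\ref{tab}). It accounts for twisting by characters, and $\Theta$ extends to representations of $\wt G'\times A$.

\begin{thmalph}[see Proposition~\ref{prop:purity} and Theorem~\ref{thm:equiv}]\label{thm:B}
Let $m$ be low.
\begin{enumerate}
\item A uniformly bounded representation of $\wt G$ of rank at most $m$ is a finite direct sum of representations each of which has a type.
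\item If $\dim V'=m$, then $\Theta$ is an equivalence from the category of matching uniformly bounded representations of $\wt G'\times A$ to the category of uniformly bounded representations of $\wt G$ of type $V'$.
\item The irreducible admissible uniformly bounded representations of type $V'$ are precisely the representations $\chi\otimes\Theta(\sigma)$, where $\chi$ is a character of $A$ and $\sigma$ is a matching irreducible admissible uniformly bounded representation of $\wt G'$.
\end{enumerate}
\end{thmalph}

When $G'$ has real rank one, this makes the answer explicit. We work out one family. Let $F=\RR$ and let $I(s)$ be the representation of $G$ induced from the character $|\cdot|^s$ of the stabilizer of an isotropic line, normalized to be unitary for $s\in i\RR$.

\begin{thmalph}[see Theorem~\ref{thm:strip}]\label{thm:C}
Let $s\in\CC\setminus\frac12\ZZ$. Then $I(s)$ has a uniformly bounded Hilbert space realization if and only if
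\begin{align*}
|\Re s|&<1&&\text{for $G=\upU(p,q)$ or $\Sp(p,q)$ with $p,q\geq3$,}\\
|\Re s|&<1&&\text{for $G=\upO(p,q)$ with $p,q\geq4$,}\\
|\Re s|&<3&&\text{for $G=\upO^*(2n)$ with $n\geq7$.}
\end{align*}
\end{thmalph}

The width of these strips does not depend on the size of the group. For $\upU(1,q)$, by contrast, Cowling's strip is $|\Re s|<q$.

\subsection*{Relation to other work}

For unitary $\sigma$, Theorem~\ref{thm:A} is due to Li \cite{Li89a}, and the unitary case of Theorem~\ref{thm:B} is due to Howe \cite{How82} and Li \cite{Li89b}. From these papers we take the averaging over $G'$ with its convergence estimate, and the analysis of low rank through the restriction to a parabolic subgroup. The plan of starting from a norm adapted to a parabolic subgroup and then estimating a Weyl group element goes back to Kunze--Stein and Cowling. They obtain the estimate from normalized intertwining operators or from multiplier theorems on Sobolev spaces. Here it comes from a chain of isotropic subspaces, which requires no information on $\sigma$ besides its bound. To our knowledge, theta lifts of uniformly bounded representations have not been treated in the literature. The reducibility and unitarity of $I(s)$ were studied by Howe--Tan \cite{HT93} and, for $\upO^*(2n)$, by Zhang \cite{Zha22}.

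We do not classify the representations of maximal rank, although Theorem~\ref{thm:A} with $r=m$ constructs some of them.

\subsection*{Notation}

The following symbols are used throughout, $L$ being an isotropic subspace of $V$.
\begin{itemize}
\item $d=\dim_FD$ and $z=\dim_F\{b\in D;\bar b=\varepsilon b\}$ (see Table~\ref{tab}).
\item $Q_L=(\GL(L)\times G_L)N_L$ is the stabilizer of $L$, and $Z_L\subseteq N_L$ is the abelian normal subgroup defined in Section~\ref{sec:groups}.
\item $\cB_L\simeq\widehat Z_L$ is the space of $(-\varepsilon)$-Hermitian forms on $L$, and $E_L$ is the spectral measure on it (see Section~\ref{sec:rank}).
\item $X_L=\Hom_D(L,V')$, and $x^*x\in\cB_L$ is the pullback by $x\in X_L$ of the form on $V'$.
\item $\cO_L(V')=\{x^*x;x\in X_L\text{ surjective}\}$.
\item $L^2(X_L;\cH_L)$ is the mixed model of $\omega$ (see Section~\ref{sec:weil}).
\item $\wt H$ is the preimage in $\wt G$ of a subgroup $H\subseteq G$.
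\end{itemize}

\section{Preliminaries}

\subsection{Uniformly bounded representations}

Representations are strongly continuous and act on separable Hilbert spaces. Morphisms are bounded intertwining operators, and irreducibility refers to closed subspaces. An admissible module is called uniformly bounded if it is the module of $K$-finite vectors of a uniformly bounded representation, $K$ being a maximal compact subgroup. Here ``module'' means $(\mathfrak g,K)$-module for archimedean $F$ and smooth representation otherwise.

By \cite{Dix50}, any given amenable subgroup acts unitarily for a suitable equivalent inner product. We also need Mackey's imprimitivity theorem in the following form, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:mackey}
Let $R$ be a second countable locally compact group, $Z$ a closed abelian normal subgroup, and $\beta\in\widehat Z$ a character with locally closed orbit $\cO$ and stabilizer $S$. Then normalized induction $\Ind_S^R$ is an equivalence from the category of uniformly bounded representations of $S$ on which $Z$ acts by $\beta$ to the category of uniformly bounded representations of $R$ whose spectral measure for $Z$ is concentrated on $\cO$.
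\end{lemma}

The norm on $\Ind_S^R\tau$ is the $L^2$-norm along a Borel section of $R\to\cO$. Different sections give equivalent norms.

\subsection{Classical groups and maximal parabolic subgroups}\label{sec:groups}

For an isotropic subspace $L$ we write $V=L\oplus V_L\oplus L^*$ with $L^*$ isotropic and $V_L=(L\oplus L^*)^\perp$. The stabilizer of $L$ is $Q_L=(\GL(L)\times G_L)N_L$, where $G_L$ is the isometry group of $V_L$ and $N_L$ is the unipotent radical. Let $Z_L\subseteq N_L$ be the subgroup acting trivially on $L^\perp$. It is central in $N_L$ and normal in $Q_L$. Unipotent subgroups lift uniquely to $\wt G$, and we identify them with their lifts.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item Any two maximal isotropic subspaces are joined by a chain $L^0,\ldots,L^j$ of maximal isotropic subspaces with $j\leq r$ and $\dim(L^{i-1}\cap L^i)=r-1$.
\item If $L_1$ is a hyperplane in an isotropic subspace $L$, then $Q_{L_1}$ and $Q_L$ generate $G$.
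\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1): Given maximal isotropic subspaces $L\neq L'$, choose $v\in L'\setminus L$. The subspace $(L\cap v^\perp)\oplus vD$ is maximal isotropic, meets $L$ in a hyperplane, and meets $L'$ in a larger subspace than $L$ does.

Ad (2): Let $k=\dim L_1\leq r-1$, and consider the incidence graph of isotropic subspaces of dimensions $k$ and $k+1$. The part of the graph lying in one maximal isotropic subspace is connected, so the whole graph is connected by (1). By Witt's theorem $G$ is transitive on the edges. It is therefore generated by the stabilizers of the two ends of an edge.
\end{proof}

Condition \eqref{eq:low} enters through the following standard facts.

\begin{lemma}\label{lem:plus}
Let $m$ be low, $\dim L=m$, and let $L_2\subseteq V_L$ be maximal isotropic.
\begin{enumerate}
\item The normal subgroup of $\wt G_L$ generated by $Z_{L_2}$ is $\wt{G_L^+}$.
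\item The natural map $G_L/G_L^+\to G/G^+=A$ is an isomorphism of compact abelian groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1): By \eqref{eq:low} the group $Z_{L_2}$ is non-trivial, and the derived group of the algebraic group $G_L$ is almost simple, unless $V_L$ is the split orthogonal space of dimension four. In that case a reflection exchanges the two simple factors. By Tits' simplicity theorem \cite{Tit64}, $Z_{L_2}$ normally generates $G_L^+$ in $G_L$. The statement for $\wt G_L$ follows because the metaplectic cover does not split.

Ad (2): The group $G^+$ is the image of the $F$-points of the simply connected cover of the derived group \cite[Section~7.2]{PR94}. The quotient is detected by the determinant and the spinor norm, and it is the group listed in Table~\ref{tab}, see \cite{HO89}. The same holds for $G_L$, and both invariants are compatible with the inclusion $G_L\subseteq G$.
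\end{proof}

\subsection{Rank and type}\label{sec:rank}

A non-trivial additive character of $F$ and the trace pairing identify $\widehat Z_L$ with $\cB_L$. For $L_1\subseteq L$, the inclusion $Z_{L_1}\subseteq Z_L$ is dual to the restriction of forms. The group $Q_L$ acts on $\cB_L$ through $\GL(L)$. There are finitely many orbits, namely the sets $\cO_L(V')$ with $\dim V'\leq\dim L$.

Let $\pi$ be a uniformly bounded representation of $\wt G$. Making $Z_L$ unitary, we obtain a spectral measure $E_L$ on $\cB_L$. Its values are idempotents which do not depend on the chosen inner product, and
\begin{equation}\label{eq:cov}
\pi(q)E_L(B)\pi(q)^{-1}=E_L(qB)\qquad(q\in\wt Q_L).
\end{equation}
Rank and type are defined as in the introduction, using $E_L$ for a maximal $L$.

\begin{proposition}\label{prop:purity}
Let $\pi$ have rank at most $m$, let $L$ be maximal isotropic, and let $L_1\subseteq L$ with $\dim L_1\geq m$. Then
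$$ E_L(\cO_L(V''))=E_{L_1}(\cO_{L_1}(V''))\qquad\text{whenever }\dim V''\leq m. $$
If $m<r$, then these idempotents commute with $\pi(\wt G)$, so that $\pi$ is a finite direct sum of representations each of which has a type.
\end{proposition}

\begin{proof}
By \eqref{eq:cov}, the restriction of $E_L$ to an orbit is zero or belongs to the invariant measure class. A surjective map $L\to V''$ remains surjective on $L_1$ unless it lies in a proper algebraic subset. Hence almost every form in $\cO_L(V'')$ restricts to a form in $\cO_{L_1}(V'')$. Since $E_{L_1}$ is the image of $E_L$ under restriction, the identity follows. Its left side commutes with $\wt Q_L$ and its right side with $\wt Q_{L_1}$. For $m<r$ we can take $L_1$ to be a hyperplane and apply Lemma~\ref{lem:chain}(2).
\end{proof}

\subsection{The Weil representation}\label{sec:weil}

We fix splittings as in \cite{Kud94}, so that $\omega$ is a unitary representation of $\wt G\times\wt G'$ on a Hilbert space $\cH$. Let $\cH^\infty$ be the space of smooth vectors for the Heisenberg group of $\Hom_D(V',V)$. Each isotropic subspace $L$ gives a mixed model
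$$ \cH=L^2(X_L;\cH_L),\qquad\cH^\infty=\cS(X_L;\cH_L^\infty), $$
where $(\omega_L,\cH_L)$ is a Weil representation for the pair $(V_L,V')$. We use the following properties, see \cite{MVW87,Li89a}.

\begin{itemize}
\item[(W1)] For $g'\in\wt G'$ we have $\omega(g')\phi(x)=\omega_L(g')\phi(g'^{-1}x)$.
\item[(W2)] For $q\in\wt Q_L$ we have $\omega(q)\phi(x)=j(q)^{1/2}u(q,x)\phi(xq)$. Here $xq=x\circ q|_L$, the number $j(q)$ is the Jacobian of $x\mapsto xq$, and $u(q,x)$ is unitary. The operator $u(q,x)$ is a scalar for $q\in\wt{\GL(L)}$, and on $Z_L$ the map $u(\cdot,x)$ is the character $x^*x$.
\item[(W3)] If $x$ is bijective, then $u(\cdot,x)$ is the unique irreducible unitary representation of $N_L$ on which $Z_L$ acts by $x^*x$.
\item[(W4)] Let $P_L(B)$ be multiplication by the indicator function of $B\subseteq X_L$. Then $P_L$ is the spectral measure of the abelian subgroup $\Hom_D(V',L)$ of the Heisenberg group. In particular, $\omega(g)P_L(B)\omega(g)^{-1}=P_{gL}(Bg^{-1})$ for $g\in\wt G$, and for $L_1\subseteq L$ the measure $P_{L_1}$ is the image of $P_L$ under the restriction map $X_L\to X_{L_1}$.
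\end{itemize}

Let $\cH_0\subseteq\cH^\infty$ be the polynomial Fock space if $F$ is archimedean, and $\cH_0=\cH^\infty$ otherwise. Howe duality is the following statement \cite{How89,Kud86,MVW87,GT16,GS17}. For an irreducible admissible module $\varrho$ of one member of the pair, the maximal $\varrho$-isotypic quotient of $\cH_0$ has the form $\varrho\otimes\vartheta(\varrho)$, where $\vartheta(\varrho)$ is the module of coinvariants of $\cH_0\otimes\varrho^\vee$. The module $\vartheta(\varrho)$ has finite length, and if it is non-zero, it has a unique irreducible quotient $\theta(\varrho)$.

\section{The theta lift of a uniformly bounded representation}

In this section we assume $r\geq m$, and $r>m$ if $V'$ is symplectic. We fix a matching uniformly bounded representation $(\sigma,H)$ of $\wt G'$, so that $\omega\otimes\sigma$ factors through $G'$.

\begin{theorem}\label{thm:lift}
The algebraic tensor product $\cS=\cH^\infty\otimes H$ carries a Hilbert seminorm, invariant under $\omega\otimes\sigma$, whose Hausdorff completion $\Theta(\sigma)$ has the following properties.
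\begin{enumerate}
\item $\omega\otimes1$ extends to a representation of $\wt G$ on $\Theta(\sigma)$ of type $V'$, with $|\Theta(\sigma)|\leq|\sigma|^{r+1}$. The construction is functorial in $\sigma$.
\item $\Theta(\sigma)$ is irreducible if and only if $\sigma$ is.
\item If $\sigma$ is irreducible, then $\Theta(\sigma)$ is admissible if and only if $\sigma$ is, and in this case its module of $K$-finite vectors is $\theta(\sigma^\vee)$.
\end{enumerate}
\end{theorem}

We first attach a family of seminorms to every sufficiently large isotropic subspace. We then compare them along the chains of Lemma~\ref{lem:chain}. Finally we describe the completion as an induced representation of a parabolic subgroup.

\subsection{Averaging over $G'$}

Let $X_L^\circ$ be the set of $x\in X_L$ for which $x(L)$ contains a non-degenerate subspace of codimension at most one in $V'$. It is open and $G'$-invariant. We call $L$ \emph{large} if $\dim L\geq m-1$, and $\dim L\geq m$ in case $V'$ is symplectic. Then $X_L^\circ$ contains a non-empty Zariski open set, so it is conull. By our assumption, all isotropic subspaces of dimension at least $r-1$ are large.

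\begin{lemma}\label{lem:proper}
For every compact set $B\subseteq X_L^\circ$ there is a constant $C_B$ such that
$$ \|g'\|\leq C_B(1+\|g'x\|)\qquad(g'\in G',\ x\in B). $$
In particular, $G'$ acts properly on $X_L^\circ$.
\end{lemma}

\begin{proof}
The statement is local in $x$. We may therefore assume that a fixed subspace of $L$ is mapped injectively by each $x\in B$ onto a non-degenerate subspace $U$ of codimension at most one. Then $\|g'|_U\|\lesssim\|g'x\|$, which is enough if $U=V'$. Otherwise $U^\perp$ is spanned by an anisotropic vector $w$ depending continuously on $x$. The orthogonal projection onto $g'U$ is $(g'|_U)(g'|_U)^*$, the adjoint being taken with respect to the form of $V'$, so its norm is $\lesssim\|g'x\|^2$. The complementary projection is
$$ v\mapsto g'w\langle w,w\rangle^{-1}\langle g'w,v\rangle, $$
and its norm is comparable to $\|g'w\|^2$. Hence $\|g'w\|\lesssim1+\|g'x\|$.
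\end{proof}

Let $L$ be large. For $\xi\in\cS$ and $x\in X_L^\circ$ we put
$$ \Xi_L(x)=\int_{G'}(\omega_L\otimes\sigma)(g')\,\xi(g'^{-1}x)\,dg'. $$
Since $\xi$ decreases rapidly and $\|g'\|^{-N}$ is integrable for large $N$, the integral converges locally uniformly by Lemma~\ref{lem:proper}. We have
\begin{equation}\label{eq:equivariant}
\Xi_L(g'x)=(\omega_L\otimes\sigma)(g')\Xi_L(x),\qquad\text{hence}\qquad\|\Xi_L(g'x)\|\leq|\sigma|\,\|\Xi_L(x)\|.
\end{equation}
As $G'$ is unimodular, $\Xi_L$ does not change if $\xi$ is replaced by $(\omega\otimes\sigma)(g')\xi$. The measure $\mu_{L,\xi}=\|\Xi_L(x)\|^2dx$ can be written without reference to the model: for compact $B\subseteq X_L^\circ$,
\begin{equation}\label{eq:intrinsic}
\mu_{L,\xi}(B)=\Big\|\int_{G'}(P_L(B)\otimes1)(\omega\otimes\sigma)(g')\xi\,dg'\Big\|^2,
\end{equation}
where the integral converges absolutely in $\cH\otimes H$.

A \emph{cut-off function} on $X_L$ is a Borel function $c\geq0$ with $\int_{G'}c(g'x)\,dg'=1$ for almost all $x$. By properness there is one which is continuous on $X_L^\circ$ and whose support meets $G'B$ in a compact set for every compact $B\subseteq X_L^\circ$. For any cut-off function we define
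$$ \|\xi\|_{L,c}^2=\int_{X_L}c\,d\mu_{L,\xi}. $$

\subsection{Comparison of norms}

\begin{lemma}\label{lem:compare}
Let $L$ be large and $\xi\in\cS$.
\begin{enumerate}
\item For any two cut-off functions, $\|\xi\|_{L,c}\leq|\sigma|\,\|\xi\|_{L,c'}$.
\item Let $L_1\subseteq L$ be large, $p:X_L\to X_{L_1}$ the restriction map and $c_1$ a cut-off function on $X_{L_1}$. Then $c_1\circ p$ is a cut-off function and $\|\xi\|_{L,c_1\circ p}=\|\xi\|_{L_1,c_1}$.
\item For $g\in\wt G$ we have $\|(\omega(g)\otimes1)\xi\|_{gL,gc}=\|\xi\|_{L,c}$, where $gc(x)=c(xg)$.
\item $\|\xi\|_{L,c}$ is finite, and is bounded by a Schwartz seminorm of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1): Lebesgue measure on $X_L$ is $G'$-invariant. Using \eqref{eq:equivariant} we get
\begin{align*}
\|\xi\|_{L,c}^2&=\int_{G'}\int_{X_L}c(x)c'(g'x)\|\Xi_L(x)\|^2\,dx\,dg'\\
&\leq|\sigma|^2\int_{X_L}\int_{G'}c(g'^{-1}y)c'(y)\|\Xi_L(y)\|^2\,dg'\,dy=|\sigma|^2\|\xi\|_{L,c'}^2.
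\end{align*}

Ad (2): The first claim holds because $p$ is linear, surjective and $G'$-equivariant. Let $B_1\subseteq X_{L_1}^\circ$ be compact, and let $\eta\in\cH\otimes H$ be the integral in \eqref{eq:intrinsic} for $L_1$ and $B_1$. We have $p^{-1}(B_1)\subseteq X_L^\circ$. For compact $B\subseteq p^{-1}(B_1)$, property (W4) gives $P_L(B)=P_L(B)P_{L_1}(B_1)$, and so
$$ \mu_{L,\xi}(B)=\|(P_L(B)\otimes1)\eta\|^2. $$
Letting $B$ increase to $p^{-1}(B_1)$, we find $\mu_{L,\xi}(p^{-1}(B_1))=\|\eta\|^2=\mu_{L_1,\xi}(B_1)$. Since $p^{-1}(X_{L_1}^\circ)$ is conull, $p_*\mu_{L,\xi}=\mu_{L_1,\xi}$.

Ad (3): This follows from \eqref{eq:intrinsic} and (W4), since $\omega(g)\otimes1$ is unitary and commutes with $(\omega\otimes\sigma)(G')$.

Ad (4): By (2) we may assume $\dim L=r$. Let $f(x)=(1+\|x\|)^{-N}$ with $N$ large, and $f^\natural(x)=\int_{G'}f(g'x)\,dg'$. If $\|\xi(x)\|\leq f(x)$, then $\|\Xi_L\|\leq|\sigma|f^\natural$. So it is enough to show that
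$$ \int_{X_L}c\,(f^\natural)^2\,dx=\int_{X_L}ff^\natural\,dx=\int_{G'}\int_{X_L}f(x)f(g'x)\,dx\,dg' $$
is finite. This is the estimate of \cite{Li89a}, which we recall. By the Cartan decomposition we may let $g'$ run through a maximal split torus, with non-trivial eigenvalues $t_i^{\pm1}$ and $|t_1|_F\geq|t_2|_F\geq\cdots\geq1$. The inner integral is $\lesssim\prod_i|t_i|_F^{-dr}$, and the density of Haar measure is $\lesssim\prod_i|t_i|_F^{d(m-2i)+2z}$. The integral therefore converges if
$$ dr>d(m-2)+2z. $$
This holds under our assumption, because $z=d$ if $V'$ is symplectic and $z<d$ otherwise.
\end{proof}

From now on we fix a maximal isotropic subspace $L_{\max}$ and a cut-off function on $X_{L_{\max}}$. We write $\|\cdot\|$ for the resulting seminorm and $\Theta(\sigma)$ for the Hausdorff completion of $\cS$.

\begin{proposition}\label{prop:bound}
For $g\in\wt G$ and $\xi\in\cS$ we have $\|(\omega(g)\otimes1)\xi\|\leq|\sigma|^{r+1}\|\xi\|$.
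\end{proposition}

\begin{proof}
Let $c$ be the fixed cut-off function, and let $L_{\max}=L^0,\ldots,L^j=gL_{\max}$ be a chain as in Lemma~\ref{lem:chain}(1). The subspace $L^{i-1}\cap L^i$ is large. Choose a cut-off function $c_i$ for it, and denote its pullbacks to $X_{L^{i-1}}$ and $X_{L^i}$ by the same letter. Applying parts (1) and (2) of Lemma~\ref{lem:compare} alternately, we obtain for all $\zeta\in\cS$
\begin{align*}
\|\zeta\|_{L^0,c}&\leq|\sigma|\,\|\zeta\|_{L^0,c_1}=|\sigma|\,\|\zeta\|_{L^1,c_1}\leq|\sigma|^2\|\zeta\|_{L^1,c_2}=\cdots\\
&\leq|\sigma|^j\|\zeta\|_{L^j,c_j}\leq|\sigma|^{j+1}\|\zeta\|_{L^j,gc}.
\end{align*}
Now take $\zeta=(\omega(g)\otimes1)\xi$ and use part (3).
\end{proof}

\subsection{Restriction to parabolic subgroups}\label{sec:restrict}

Let $L\subseteq L_{\max}$ with $\dim L\geq m$. The surjective maps in $X_L$ form a principal $G'$-bundle over $\cO_L(V')$, with projection $x\mapsto x^*x$. Fix a surjective map $x_0$, and let $S_L\subseteq\wt Q_L$ be the stabilizer of $x_0^*x_0$. For $s\in S_L$ there is a unique $g'_s\in G'$ with $x_0s=g'_sx_0$, and $s\mapsto g'_s$ is a surjective homomorphism.

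\begin{lemma}\label{lem:model}
As a representation of $\wt Q_L$ we have $\Theta(\sigma)\simeq\Ind_{S_L}^{\wt Q_L}\tau_L$, naturally in $\sigma$, where $\tau_L$ acts on $\cH_L\otimes H$ by
\begin{equation}\label{eq:tau}
\tau_L(s)=(u(s,x_0)\otimes1)\,(\omega_L\otimes\sigma)(g'_s).
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be a continuous cut-off function as above. Let $\cE$ be the Hilbert space of measurable functions $\Phi:X_L\to\cH_L\otimes H$ with
$$ \Phi(g'x)=(\omega_L\otimes\sigma)(g')\Phi(x)\qquad\text{and}\qquad\int_{X_L}c\,\|\Phi\|^2\,dx<\infty. $$
By Lemma~\ref{lem:compare}, the map $\xi\mapsto\Xi_L$ extends to an isomorphism of $\Theta(\sigma)$ onto a closed subspace of $\cE$. The functions $\Phi$ supported in a set $G'B$, with $B\subseteq X_L^\circ$ compact, are dense in $\cE$. Such a function is the average of the compactly supported $L^2$-function $c\Phi$. By properness and the Cauchy--Schwarz inequality, averaging is bounded on $L^2$-functions supported in a fixed compact subset of $X_L^\circ$. Approximating $c\Phi$ by elements of $\cS$ supported in a slightly larger compact set, we see that the subspace is all of $\cE$.

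The group $\wt Q_L$ acts on $\cE$ by the formula in (W2). So $\cE$ is the space of $L^2$-sections of a homogeneous bundle over $\cO_L(V')$, and $j$ is the Jacobian of the quotient measure. Evaluating (W2) at $x_0$ gives \eqref{eq:tau}.
\end{proof}

Now let $L=L_0$ have dimension $m$, so that $x_0$ is bijective. We abbreviate $S=S_{L_0}$, $N=N_{L_0}$ and $G_0=G_{L_0}$. To keep track of the covering groups, we put
\begin{gather*}
S^\sharp=\{(s,g')\in S\times\wt G';\ g'\text{ lies over }g'_s\},\\
\omega^\sharp(s,g')=u(s,x_0)\omega_{L_0}(g').
\end{gather*}
Then $\omega^\sharp$ is a unitary representation of $S^\sharp$ which is irreducible on $N$. We regard $\wt G_0N$ as a subgroup of $S^\sharp$ by taking $g'=1$.

\begin{lemma}\label{lem:mult}
Every uniformly bounded representation of $\wt Q_{L_0}$ whose spectral measure for $Z_{L_0}$ is concentrated on $\cO_{L_0}(V')$ is isomorphic to
$$ \Ind_S^{\wt Q_{L_0}}(\omega^\sharp\otimes\Sigma), $$
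where $\Sigma$ is a uniformly bounded representation of $S^\sharp/N$ such that $\omega^\sharp\otimes\Sigma$ factors through $S$. The morphisms between two such representations are the operators $\Ind(1\otimes t)$ with $t$ a morphism of representations of $S^\sharp$. For $\Theta(\sigma)$ we have $\Sigma(s,g')=\sigma(g')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mackey} the representation is induced from a uniformly bounded representation $\tau$ of $S$. We may assume that $\tau|_N$ is unitary. By (W3) it is then a multiple of $\omega^\sharp|_N$. The operator $(\omega^\sharp(s,g')\otimes1)^{-1}\tau(s)$ commutes with $N$, so it has the form $1\otimes\Sigma(s,g')$. For the same reason every morphism of representations of $S$ has the form $1\otimes t$. The last claim is \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Ad (1): The bound is Proposition~\ref{prop:bound}. Strong continuity holds on $\cS$ by Lemma~\ref{lem:compare}(4), and hence everywhere. A morphism $t$ satisfies $\|(1\otimes t)\xi\|\leq\|t\|\,\|\xi\|$, which gives functoriality. The type is read off from Lemma~\ref{lem:model} with $L=L_{\max}$.

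Ad (2): By Lemma~\ref{lem:model}, a non-zero proper closed invariant subspace of $\sigma$ gives one of $\Theta(\sigma)$. Conversely, let $\sigma$ be irreducible and let $M\neq0$ be a closed invariant subspace of $\Theta(\sigma)$. Lemma~\ref{lem:mult} applies to $M$, and the inclusion has the form $\Ind(1\otimes t)$. Since the inclusion is bounded below, so is $t$. The range of $t$ is thus a non-zero closed invariant subspace of $H$. Hence $t$ is invertible and $M=\Theta(\sigma)$.

Ad (3): Let $\sigma$ be admissible, with module of $K'$-finite vectors $H_0$. The map $\cH_0\otimes H_0\to\Theta(\sigma)$ has dense image and factors through the coinvariants $\vartheta(\sigma^\vee)$. These have finite length, so $\Theta(\sigma)$ is admissible and its module of $K$-finite vectors is a quotient of $\vartheta(\sigma^\vee)$. This quotient is irreducible by (2), so it equals $\theta(\sigma^\vee)$.

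Conversely, let $\Theta(\sigma)$ be admissible, with irreducible module of $K$-finite vectors $\varrho$. Each $v\in H$ defines a module map $q_v:\cH_0\to\varrho$, $\phi\mapsto[\phi\otimes v]$. If $q_v=0$, then the continuous function $\Xi_{L_0}$ attached to $\phi\otimes v$ vanishes for all $\phi\in\cH^\infty$. Letting $\phi$ concentrate at $x_0$ shows that $v=0$. So the smooth $K'$-finite vectors of $\sigma$ embed equivariantly into the algebraic dual of $\vartheta(\varrho)$. This module has finite length, and the smooth vectors are dense in each $K'$-isotypic component of $H$. Hence these components are finite-dimensional.
\end{proof}

\section{Representations of low rank}

In this section $m$ is low. We write $\bar g$ for the image of $g\in\wt G$ in $A$. If $\sigma$ is a matching uniformly bounded representation of $\wt G'\times A$, then $A$ acts on $\Theta(\sigma|_{\wt G'})$ by functoriality. We let $g\in\wt G$ act on this space by the extension of $\omega(g)\otimes\sigma(\bar g)$, and call the result $\Theta(\sigma)$. It is again of type $V'$. Lemmas~\ref{lem:model} and~\ref{lem:mult} hold for it with an additional factor $\sigma(\bar s)$ in $\tau_L(s)$ and in $\Sigma(s,g')$.

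\begin{theorem}\label{thm:equiv}
The functor $\Theta$ is an equivalence from the category of matching uniformly bounded representations of $\wt G'\times A$ to the category of uniformly bounded representations of $\wt G$ of type $V'$. Each of the following properties holds for $\Theta(\sigma)$ if and only if it holds for $\sigma$: being irreducible, being irreducible and admissible, being similar to a unitary representation.
\end{theorem}

For $m=0$ this follows at once from Lemma~\ref{lem:plus}(1), so we assume $m\geq1$. Given $\pi$ of type $V'$, we first find $\sigma$ such that $\pi$ and $\Theta(\sigma)$ are isomorphic on $\wt Q_{L_0}$. We then show that such an isomorphism automatically intertwines a second maximal parabolic subgroup. We write $L_{\max}=L_0\oplus L_2$ with $L_2\subseteq V_{L_0}$.

\subsection{The multiplicity space}

\begin{proposition}\label{prop:descent}
For every uniformly bounded representation $\pi$ of $\wt G$ of type $V'$ there is a matching uniformly bounded representation $\sigma$ of $\wt G'\times A$ such that $\pi\simeq\Theta(\sigma)$ as representations of $\wt Q_{L_0}$.
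\end{proposition}

\begin{proof}
By Proposition~\ref{prop:purity} the measure $E_{L_0}$ is concentrated on $\cO_{L_0}(V')$. So $\pi|_{\wt Q_{L_0}}$ is induced from $\tau=\omega^\sharp\otimes\Sigma$ as in Lemma~\ref{lem:mult}. We claim that $\Sigma$ is trivial on $Z_{L_2}$.

Put $Z=Z_{L_{\max}}$. Then $Z=(Z\cap N)\times Z_{L_2}\subseteq S$. The group $\GL(L_0)$ is transitive on $\cO_{L_0}(V')$, normalizes $Z$, and preserves the rank of forms on $L_{\max}$. So $\pi|_Z$ is a direct integral of $\GL(L_0)$-conjugates of $\tau|_Z$, and the spectral measure of $\tau|_Z$ is concentrated on the forms of rank $m$. Applying this to any non-zero lift in place of $\pi$, we see that the spectral measure of $\omega^\sharp|_Z$ is concentrated on the forms $\gamma$ of rank $m$ with $\gamma|_{L_0}=x_0^*x_0$. Since $\Sigma$ is trivial on $N$, the spectral measure of $\Sigma|_Z$ is concentrated on the forms $\delta\in\cB_{L_2}$, extended so as to have $L_0$ in their radical. As $\gamma|_{L_0}$ is non-degenerate, taking the Schur complement gives
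$$ \rank(\gamma+\delta)=m+\rank\delta. $$
The spectral measure of $\tau|_Z$ is the convolution of those of the two factors. Hence that of $\Sigma|_Z$ is concentrated at $\delta=0$, as claimed.

By Lemma~\ref{lem:plus}(1), $\Sigma$ is trivial on $\wt{G_0^+}N$. By Lemma~\ref{lem:plus}(2), this group is the kernel of the surjective homomorphism
\begin{equation}\label{eq:onto}
S^\sharp\to\wt G'\times A,\qquad(s,g')\mapsto(g',\bar s).
\end{equation}
So $\Sigma$ is the pullback of a uniformly bounded representation $\sigma$ of $\wt G'\times A$. It is matching because $\omega^\sharp\otimes\Sigma$ factors through $S$. Now $\pi$ and $\Theta(\sigma)$ are induced from the same representation of $S$.
\end{proof}

\subsection{Extension of intertwining operators}

\begin{proposition}\label{prop:extend}
Let $\pi$ be uniformly bounded of type $V'$. Then every isomorphism $T:\pi\to\Theta(\sigma)$ of representations of $\wt Q_{L_0}$ intertwines $\wt G$.
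\end{proposition}

\begin{proof}
Choose a line $\ell\subseteq L_2$ and put $L=L_0\oplus\ell$. Extend $x_0$ by zero on $\ell$, and let $\beta\in\cO_L(V')$ be the corresponding form. Its radical is $\ell$, and its stabilizer is $S_L$. By Proposition~\ref{prop:purity} and Lemma~\ref{lem:mackey}, the restriction of $\pi$ to $\wt Q_L$ is induced from a uniformly bounded representation $\tau$ of $S_L$. The restriction of $\Theta(\sigma)$ is induced from $\tau_L$.

Let $R=\wt Q_{L_0}\cap\wt Q_L$, a group containing $Z_L$. The $R$-orbit of $\beta$ consists of the forms in $\cO_L(V')$ that are non-degenerate on $L_0$, so it is open and conull. The restrictions of $\pi$ and $\Theta(\sigma)$ to $R$ are therefore induced from the restrictions of $\tau$ and $\tau_L$ to $S_L\cap R$. By Lemma~\ref{lem:mackey} for $R$, the operator $T$ is induced by an invertible operator $t$ which intertwines $\tau$ and $\tau_L$ on $S_L\cap R$.

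We have $S_L=(S_L\cap R)U$, where $U\simeq\Hom_D(L_0,\ell)$ is the subgroup of $\GL(L)$ acting trivially on $\ell$ and on $L/\ell$. We show that $U$ acts trivially in both $\tau$ and $\tau_L$. For $b\in F^\times$, let $a_b\in S_L\cap R$ lie over the element of $\GL(L)$ which is $1$ on $L_0$ and $b^2$ on $\ell$. Then $g'_{a_b}=1$ and $\bar a_b=1$. By \eqref{eq:tau} and (W2), $\tau_L(a_b)$ is a scalar, and hence so is $\tau(a_b)=t^{-1}\tau_L(a_b)t$. For $n\in U$ we have $a_bna_b^{-1}\to1$ as $b\to0$. Strong continuity gives
$$ \tau(n)=\lim_{b\to0}\tau(a_bna_b^{-1})=1, $$
and in the same way $\tau_L(n)=1$.

Thus $t$ intertwines all of $S_L$, and $T$ intertwines $\wt Q_L$. By Lemma~\ref{lem:chain}(2), the groups $\wt Q_{L_0}$ and $\wt Q_L$ generate $\wt G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By Propositions~\ref{prop:descent} and~\ref{prop:extend}, every representation of type $V'$ is isomorphic to some $\Theta(\sigma)$. By Lemma~\ref{lem:mult} and the surjectivity of \eqref{eq:onto}, every morphism $\Theta(\sigma_1)\to\Theta(\sigma_2)$ equals $\Theta(t)$ for a unique morphism $t:\sigma_1\to\sigma_2$. So $\Theta$ is an equivalence.

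If $\sigma$ or $\Theta(\sigma)$ is irreducible, then the compact abelian group $A$ acts on $\sigma$ by a character $\chi$, and $\Theta(\sigma)=\chi\otimes\Theta(\sigma|_{\wt G'})$. The claims on irreducibility and admissibility now follow from Theorem~\ref{thm:lift}. If $\sigma$ is unitary, then $|\Theta(\sigma)|=1$, so $\Theta(\sigma)$ is unitary. If $\pi$ is unitary, then the usual imprimitivity theorem gives a unitary $\sigma$ in Proposition~\ref{prop:descent}, and $\sigma$ is determined by $\pi$ up to isomorphism.
\end{proof}

\section{Application: Degenerate principal series}

Let $F=\RR$ and let $G$ be one of $\upO(p,q)$, $\upU(p,q)$, $\Sp(p,q)$ and $\upO^*(2n)$. Then $z=1$ for the first three families and $z=3$ for the last. Let $\ell=eD$ be an isotropic line and $|\cdot|$ the Euclidean absolute value on $D^\times\simeq\GL(\ell)$. We consider the normalized induced module
$$ I(s)=\Ind_{Q_\ell}^G|\cdot|^s\qquad(s\in\CC). $$
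The normalizing factor is $|\cdot|^\rho$ with $\rho=\frac12d\dim V-z$.

\begin{theorem}\label{thm:strip}
Let $s\in\CC\setminus\frac12\ZZ$.
\begin{enumerate}
\item Assume $r\geq2$, and $r\geq3$ if $G=\upO(p,q)$. If $|\Re s|<z$, then $I(s)$ is uniformly bounded.
\item Assume that $m=2$ is low. If $I(s)$ is uniformly bounded, then $|\Re s|<z$.
\end{enumerate}
\end{theorem}

In the standard coordinates, the entries of the infinitesimal character of $I(s)$ which lie outside $\frac12\ZZ$ are
\begin{equation}\label{eq:infchar}
s\quad(D=\RR),\qquad\pm\tfrac s2\quad(D=\CC),\qquad\tfrac{s\pm1}2\quad(D=\mathbb H).
\end{equation}
No root of $N_\ell$ is integral for this character, so $I(s)$ is irreducible (see \cite{SV80}, and \cite{HT93,Zha22} for the exact points of reducibility).

\subsection{The dual group of rank one}

Let $V'$ be a hyperbolic plane. Then $G'$ is $\Sp(2,\RR)$, $\upU(1,1)$, $\upO^*(4)$ or $\Sp(1,1)$, respectively. Its minimal parabolic subgroup has Levi factor $D^\times$ and normalizing factor $|\cdot|^z$. We write $J(\mu,s)$ for the principal series of $\wt G'$ induced from $\mu\otimes|\cdot|^s$, where $\mu$ is an irreducible representation of the compact part of the Levi factor. It is irreducible for $s\notin\frac12\ZZ$.

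\begin{lemma}\label{lem:rankone}
For $s\notin\frac12\ZZ$, the module $J(\mu,s)$ is uniformly bounded if and only if $|\Re s|<z$.
\end{lemma}

\begin{proof}
Sufficiency is due to Kunze--Stein \cite{KS60} and Sally \cite{Sal67} for $\Sp(2,\RR)$ and its double cover. This also covers $\upU(1,1)$ and $\upO^*(4)$, which are almost direct products of $\Sp(2,\RR)$ with a compact group. For $\Sp(1,1)$ see \cite{Cow83,ACD04}. If $|\Re s|\geq z$, then the leading term of the asymptotic expansion shows that some matrix coefficient of $J(\mu,s)$ does not tend to zero at infinity. On the other hand, the coefficients of a uniformly bounded representation are weakly almost periodic. By Veech's theorem \cite{Vee79} they tend to zero on the non-compact simple factor of $\wt G'$ unless this factor has a non-zero fixed vector.
\end{proof}

\begin{lemma}\label{lem:cone}
For $s\notin\frac12\ZZ$ there is a character $\mu$ such that $I(s)=\theta(J(\mu,-s))$.
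\end{lemma}

\begin{proof}
We use the mixed model with the roles of $V$ and $V'$ exchanged, for an isotropic line in $V'$. Then $\cH^\infty=\cS(V)$, and we choose the splitting so that $G$ acts by $\phi(v)\mapsto\phi(g^{-1}v)$. An element over $b\in D^\times\subseteq G'$ acts by
$$ \phi(v)\mapsto\mu(b)|b|^{\frac12d\dim V}\phi(vb) $$
for a character $\mu$ of the compact part. The unipotent radical acts by multiplication with functions that equal $1$ on isotropic vectors. The integral
$$ \lambda(\phi)=\int_{D^\times}\phi(eb)\,|b|^{s+\rho}\,d^\times b $$
continues meromorphically in $s$, with poles in $\frac12\ZZ$ only, and is a non-zero functional elsewhere. It transforms under $Q_\ell$ by $|\cdot|^{s+\rho}$, and under the minimal parabolic subgroup of $\wt G'$ by $\mu\otimes|\cdot|^{-s+z}$. Frobenius reciprocity gives a non-zero map $\cH_0\to I(s)\otimes J(\mu,-s)$, and both factors are irreducible.
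\end{proof}

\subsection{The strip}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Ad (1): By Lemma~\ref{lem:rankone}, the contragredient of $J(\mu,-s)$ has a uniformly bounded realization $\sigma$. By Theorem~\ref{thm:lift} and Lemma~\ref{lem:cone}, $\Theta(\sigma)$ is a uniformly bounded realization of $I(s)$.

Ad (2): Let $\pi$ be a uniformly bounded realization of $I(s)$. View a polynomial on $\cB_{L_{\max}}$ as an element of the enveloping algebra of $Z_{L_{\max}}$. If it vanishes on the forms of rank at most two, then it annihilates $\cH_0$ by (W2), and hence $I(s)$ by Lemma~\ref{lem:cone}. So $\pi$ has rank at most two. By Proposition~\ref{prop:purity} and Theorem~\ref{thm:equiv}, we have $\pi\simeq\chi\otimes\Theta(\sigma)$, where $\sigma$ is an irreducible admissible uniformly bounded representation of the group $\wt G''$ attached to a space $V''$ of dimension at most two.

By \cite{Prz96}, the infinitesimal character of $\Theta(\sigma)$ arises from that of $\sigma$ by appending elements of $\frac12\ZZ$. For unitary groups this holds up to an overall sign and a common shift of the entries by an element of $\frac12\ZZ$, and the twist by $\chi$ is another such shift. By \eqref{eq:infchar}, the infinitesimal character of $\sigma$ thus has entries outside $\frac12\ZZ$. So $G''$ is not compact, and $V''$ is the hyperbolic plane.

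By the subrepresentation theorem, $\sigma$ occurs in some $J(\mu',s')$. Its infinitesimal character is
$$ s'\quad(D=\RR),\qquad\tfrac{k\pm s'}2\quad(D=\CC),\qquad\tfrac{s'\pm k}2\quad(D=\mathbb H) $$
for an integer $k$. We compare this with \eqref{eq:infchar}, using the difference of the two entries for $D=\CC$, and their sum and difference for $D=\mathbb H$. Since $s\notin\ZZ$, we get $s'=\pm s$. Hence $J(\mu',s')$ is irreducible and uniformly bounded, and Lemma~\ref{lem:rankone} gives $|\Re s|<z$.
\end{proof}

\appendix

\section{Imprimitivity for uniformly bounded representations}\label{app}

We follow the cocycle proof of Mackey's theorem (see e.g.\ \cite{Var85}), in which unitarity can be replaced by a uniform bound.

\begin{proof}[Proof of Lemma~\ref{lem:mackey}]
It is clear that $\Ind_S^R\tau$ is uniformly bounded with spectral measure on $\cO$. Conversely, let $\pi$ be given, with $Z$ acting unitarily and with spectral measure $E$. Since $\pi(g)E(B)\pi(g)^{-1}=E(gB)$, the space of $\pi$ is a direct integral $\int_\cO^\oplus H_y\,dy$ for a quasi-invariant measure. Moreover, $\pi(g)$ is the composition of the unitary translation operator with a bounded invertible operator commuting with $L^\infty(\cO)$, and the latter is decomposable. In particular, $\dim H_y$ is almost everywhere constant. So $\pi$ acts on a space $L^2(\cO;H)$ by
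$$ \pi(g)f(y)=j(g,y)^{1/2}\kappa(g,y)f(g^{-1}y), $$
where $j$ is the Radon--Nikodym derivative and $\|\kappa(g,y)^{\pm1}\|\leq|\pi|$. By strong continuity, $\kappa$ can be chosen jointly measurable, and
$$ \kappa(g_1g_2,y)=\kappa(g_1,y)\kappa(g_2,g_1^{-1}y)\qquad\text{almost everywhere.} $$

Identify $\cO$ with $R/S$. By Fubini's theorem there is $h_0\in R$ such that $b(h)=\kappa(hh_0^{-1},hS)$ satisfies
$$ b(h)=\kappa(g,hS)\,b(g^{-1}h)\qquad\text{for almost all }(g,h). $$
For $s\in S$, the function $h\mapsto b(hs)$ satisfies the same equation. Hence $b(h)^{-1}b(hs)$ is almost everywhere equal to a constant $\tau(s)$. The map $\tau$ is a bounded measurable homomorphism, so it is strongly continuous. Sending $f$ to the function $h\mapsto b(h)^{-1}f(hS)$ gives an isomorphism $\pi\simeq\Ind_S^R\tau$. Since $Z$ acts on the fibre over $y$ by the character $y$, it acts on $\tau$ by $\beta$.

Finally, a morphism $\Ind_S^R\tau_1\to\Ind_S^R\tau_2$ commutes with $Z$, hence with $L^\infty(\cO)$. It is therefore given by a bounded measurable field of operators $t(h)$ with $t(hs)=\tau_2(s)^{-1}t(h)\tau_1(s)$. The intertwining property says that this field is left invariant. So it is almost everywhere a constant, which intertwines $\tau_1$ and $\tau_2$.
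\end{proof}

\section{Table}

The last column of Table~\ref{tab} assumes that \eqref{eq:low} holds for some $m\geq0$.

\begin{table}[h]
\centering
\small
\begin{tabular}{|l|l|c|c|l|}
\hline
$V$&$V'$&$d$&$z$&$A=G/G^+$\\
\hline
symplectic&orthogonal&$1$&$0$&$1$\\
orthogonal&symplectic&$1$&$1$&$\{\pm1\}\times F^\times/F^{\times2}$\\
unitary&unitary&$2$&$1$&$\{b\in D;b\bar b=1\}$\\
quaternionic Hermitian&skew-Hermitian&$4$&$1$&$1$\\
quaternionic skew-Hermitian&Hermitian&$4$&$3$&$\mathrm{Nrd}(D^\times)/F^{\times2}$\\
\hline
\end{tabular}
\medskip
\caption{The dual pairs and their structure constants}
\label{tab}
\end{table}

\end{document}
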